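\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\subs}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Covering graphs by monochromatic trees of bounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By K\H{o}nig's theorem, the vertices of any $2$-edge-coloured graph with independence number $\alpha$ can be covered by $\alpha$ monochromatic trees. How large a diameter do these trees need? DeBiasio, Gir\~ao, Haxell and Stein gave a bound quadratic in $\alpha$, leaving open whether the diameter has to grow at all. We settle this problem by showing that an absolute constant suffices. We also prove a Helly-type theorem for any number $r$ of colours. It implies that every valid case of Ryser's conjecture holds with trees of diameter $O_r(\alpha^{r-1})$, which improves a triple-exponential bound of Pokrovskiy. The proof of the Helly-type theorem builds on the approach of Buci\'c, Kor\'andi and Sudakov to tree covers through covers of partite hypergraphs.
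\end{abstract}

\section{Introduction}

If the vertices of an edge-coloured graph can be covered by few monochromatic trees, can these trees be chosen to have small diameter? Any $r$-edge-coloured graph $G$ is covered by $r\alpha(G)$ monochromatic stars, centred at the vertices of a maximal independent set. Here $\alpha(G)$ is the independence number. Ryser's conjecture \cite{henderson}, in an equivalent form due to Gy\'arf\'as \cite{gyarfas}, asserts that $(r-1)\alpha(G)$ monochromatic trees are enough if their shape is unrestricted. For $r=2$ this is K\H{o}nig's theorem. Aharoni \cite{aharoni} proved the case $r=3$, and the statement also holds for complete graphs when $r\le 5$ \cite{gyarfas,tuza}. A detailed history can be found in \cite{dkms}.

Motivated by a fixed point problem, Mili\'cevi\'c \cite{mil1,mil2} conjectured that for complete graphs the $r-1$ trees can be taken to have diameter bounded in terms of $r$, and he proved this for $r\le 4$. DeBiasio, Kamel, McCourt and Sheats \cite{dkms} improved his constants and extended the problem to arbitrary graphs. For further results on particular host graphs, see \cite{dgs,gs}. In this paper we study how the diameter depends on the independence number.

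\subsection{Covering 2-coloured graphs}

Already for two colours, it is not obvious that the diameter can be bounded by any function of $\alpha(G)$. This was proved for $\alpha(G)=2$ in \cite{dkms}, and in general by DeBiasio, Gir\~ao, Haxell and Stein \cite{dghs}.

\begin{thm}[DeBiasio, Gir\~ao, Haxell, Stein]\label{thm:dghs}
The vertices of any $2$-edge-coloured graph $G$ can be covered by at most $\alpha(G)$ monochromatic trees of diameter $O(\alpha(G)^2)$.
\end{thm}

These works left open whether any dependence on $\alpha(G)$ is needed. Our main result shows that it is not.

\begin{thm}\label{thm:main}
The vertices of any $2$-edge-coloured graph $G$ can be covered by at most $\alpha(G)$ monochromatic trees of diameter at most $5000$.
\end{thm}

The number of trees is best possible, as a disjoint union of cliques shows. The theorem can also be read as a metric form of K\H{o}nig's theorem. Given two metrics on a finite set, either some $k+1$ points have pairwise distances greater than $1$ in both metrics, or the set is covered by $k$ balls of radius $2500$, each taken in one of the two metrics.

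\subsection{Covering with more colours}

Pokrovskiy \cite{pokrovskiy} proved that whenever Ryser's conjecture holds for $r$ colours and independence number $\alpha$, it also holds with monochromatic subgraphs of diameter at most $9^{r^{2^{(r+\alpha)^{4r}}}}$. We obtain a polynomial bound in $\alpha$ from the following Helly-type statement.

\begin{thm}\label{thm:helly}
Let $r\ge 2$ and $t\ge 1$, and let $G$ be an $r$-edge-coloured graph. Suppose that every induced subgraph with at most $\binom{r+t}{t}$ vertices can be covered by at most $t$ of its own monochromatic components. Then $G$ can be covered by at most $t$ monochromatic trees of diameter at most $4\binom{r+t-1}{t}$.
\end{thm}

Passing to an induced subgraph does not increase the independence number. So taking $t=(r-1)\alpha$ and using \cite{aharoni,tuza} gives the following.

\begin{cor}\label{cor:ryser}
If Ryser's conjecture holds for $r$-edge-coloured graphs with independence number at most $\alpha$, then each such graph can be covered by at most $(r-1)\alpha$ monochromatic trees of diameter at most $4\binom{(r-1)(\alpha+1)}{r-1}$. In particular,
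\begin{enumerate}[label=(\alph*)]
\item any $3$-edge-coloured graph with independence number $\alpha$ can be covered by at most $2\alpha$ monochromatic trees of diameter at most $4(\alpha+1)(2\alpha+1)$, and
\item any $5$-edge-coloured complete graph can be covered by at most four monochromatic trees of diameter at most $280$.
\end{enumerate}
\end{cor}

The assumption of Theorem~\ref{thm:helly} forces $\alpha(G)\le t$. Hence, for two colours, Theorem~\ref{thm:main} replaces its diameter bound by a constant. With three colours this is no longer possible.

\begin{prop}\label{prop:lower}
For every $t\ge 4$ there is a $3$-edge-coloured graph $G$ such that each induced subgraph can be covered by at most $t$ of its own monochromatic components, but any cover of $G$ by at most $t$ monochromatic trees uses a tree of diameter $t-2$.
\end{prop}

\subsection{The connection to covering partite hypergraphs}

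Our starting point for Theorem~\ref{thm:helly} is the method of Buci\'c, Kor\'andi and Sudakov \cite{bks}. They encode an $r$-coloured graph by an $r$-partite hypergraph whose vertices are its monochromatic components, using a correspondence that goes back to Gy\'arf\'as \cite{gyarfas}. They then bound the cover number of this hypergraph from local information, by means of set-pair inequalities and fractional covers.

This hypergraph retains no information about distances within a component. We therefore build it from induced subgraphs, chosen so that their components have small diameter. For Theorem~\ref{thm:helly} we choose the subgraph greedily, and a set-pair inequality keeps its components small. For Theorem~\ref{thm:main} we use a similar auxiliary graph, whose choice is guided by a weight function dual to a fractional cover. The main step is the following result.

\begin{thm}\label{thm:weights}
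Let $G$ be a $2$-edge-coloured graph with non-negative vertex weights. If every monochromatic ball of radius $1003$ has weight at most $1$, then $\alpha(G)$ is at least the total weight of $G$.
\end{thm}

Its proof also uses the alternating tree method of Haxell \cite{haxell}, and the weighted version of this method due to Aharoni, Berger and Ziv \cite{abz}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains our notation, the set-pair inequality and two lemmas on independent transversals. In Section~\ref{sec:many} we define the auxiliary hypergraph and prove Theorem~\ref{thm:helly} and Proposition~\ref{prop:lower}. In Section~\ref{sec:two} we prove Theorem~\ref{thm:weights} and deduce Theorem~\ref{thm:main}. Some open problems are collected in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and all colourings are edge-colourings. We allow parallel edges of different colours. When there are two colours, we call colour $1$ red and colour $2$ blue. For a vertex set $X$, we write $N(X)$ for the set of vertices with a neighbour in $X$, and $N[X]=X\cup N(X)$.

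The \emph{$\rho$-ball} $B_c(v,\rho)$ of colour $c$ is the set of vertices that can be reached from $v$ along a colour-$c$ path with at most $\rho$ edges. It is spanned by a colour-$c$ tree of diameter at most $2\rho$. A ball in an induced subgraph is contained in the corresponding ball of the whole graph.

For a function $w$ on the vertices we write $w(X)=\sum_{v\in X}w(v)$. A \emph{weighting} is a non-negative function on the vertices. It is \emph{$\rho$-bounded} if every monochromatic $\rho$-ball has weight at most $1$. We use the same terms for uncoloured graphs, regarding them as having a single colour.

We need the skew version of the Bollob\'as set-pair inequality \cite{bollobas}.

\begin{thm}[Frankl \cite{frankl}, Kalai \cite{kalai}]\label{thm:skew}
Let $S_1,\dots,S_m$ be sets of size at most $a$, and let $T_1,\dots,T_m$ be sets of size at most $b$. If $S_i\cap T_i=\emptyset$ for all $i$, and $S_h\cap T_i\ne\emptyset$ for all $h<i$, then $m\le\binom{a+b}{b}$.
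\end{thm}

For the rest of this section, let $F$ be a graph whose vertex set is partitioned into \emph{classes}. A \emph{partial transversal} is an independent set with at most one vertex in each class. We call it \emph{saturated} if no partial transversal meets all the classes that it meets together with a further one.

The next lemma is what Haxell's argument \cite{haxell} gives when it is phrased in terms of distances. We include the proof because we need this exact form.

\begin{lem}\label{lem:haxell}
Let $I$ be a saturated partial transversal. Then there are a partial transversal $J$, meeting the same classes as $I$, and a set $Y\subs J$, such that every vertex of $F$ is within distance $2$ of $Y$ or lies in a class that meets $J\sm Y$.
\end{lem}

\begin{proof}
Consider tuples $(J;x_1,\dots,x_m)$ with $m\ge0$, where $J$ is a partial transversal meeting the same classes as $I$, and the $x_i$ are vertices. Write $Y_i=N(x_i)\cap J$ and $Y_{<i}=Y_1\cup\dots\cup Y_{i-1}$. Call the tuple \emph{valid} if, for every $i$,
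\begin{enumerate}[label=(\roman*)]
\item the class of $x_i$ does not meet $J\sm Y_{<i}$, and
\item $x_i\notin N[\{x_1,\dots,x_{i-1}\}\cup Y_{<i}]$.
\end{enumerate}
In a valid tuple, the $x_i$ are distinct vertices outside $J$ and the sets $Y_i$ are pairwise disjoint. There are finitely many valid tuples, and $J=I$ with $m=0$ gives one. Choose a valid tuple for which the sequence $(|Y_1|,\dots,|Y_m|,\infty)$ is lexicographically smallest.

Suppose that some $Y_j$ is empty. The class of $x_j$ contains a vertex $y\in J$, since otherwise $J\cup\{x_j\}$ would show that $I$ is not saturated. By (i), we have $y\in Y_i$ for some $i<j$. Now $J'=(J\sm\{y\})\cup\{x_j\}$ is a partial transversal meeting the same classes as $J$. By (ii), the neighbourhoods of $x_1,\dots,x_i$ in $J'$ are $Y_1,\dots,Y_{i-1},Y_i\sm\{y\}$. So $(J';x_1,\dots,x_i)$ is valid and has a smaller sequence, a contradiction.

Thus every $x_i$ has a neighbour in $Y=Y_1\cup\dots\cup Y_m$. Any vertex violating the conclusion for $J$ and $Y$ could therefore be appended as $x_{m+1}$. This would again make the sequence smaller.
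\end{proof}

The second lemma is a variant of a theorem of Aharoni, Berger and Ziv \cite{abz}. We follow the weight reduction argument of Graf, Harris and Haxell \cite{ghh}.

\begin{lem}\label{lem:abz}
Let $\lambda$ be a $2$-bounded weighting of $F$ in which every class has weight at most $1$. Then for any $w\colon V(F)\to\mathbb R$ there is a partial transversal $I$ with $w(I)\ge\sum_v\lambda(v)w(v)$.
\end{lem}

\begin{proof}
There are finitely many partial transversals, so by approximation and scaling we may assume that $w$ is integer-valued. We use induction on $\sum_v\max\{w(v),0\}$.

Let $W$ be the set of vertices whose value under $w$ is positive and is the largest in their class. Apply Lemma~\ref{lem:haxell} to a largest partial transversal of $F[W]$, obtaining $Y\subs J\subs W$. If $Y$ is empty, then $J$ meets every class that meets $W$. Since classes have weight at most $1$, we can then take $I=J$. This includes the base case $W=\emptyset$.

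Otherwise, define
\[ w'(v)=w(v)-|\{y\in Y: v\in B(y,2)\}|, \]
where the balls are taken in $F$. The positive values on $Y$ have decreased, so by induction there is a partial transversal $M$ with
\[ w'(M)\ge\sum_v\lambda(v)w'(v)\ge\sum_v\lambda(v)w(v)-|Y|. \]
It is enough to find a partial transversal $I$ with $w(I)\ge w'(M)+|Y|$.

For $Y'\subs Y$, let $M(Y')$ consist of the vertices of $M$ whose classes do not meet $Y'$. Choose a maximal $Y'$ for which $I=Y'\cup M(Y')$ is independent, and put $M_0=M(Y')$. Then $I$ is a partial transversal. As $Y$ is independent, maximality implies that each vertex of $Y\sm Y'$ has a neighbour in $M_0$. Hence
\[ w(M_0)\ge w'(M_0)+|Y\sm Y'|. \]
Next, let $y\in Y'$ and let $v$ be in the class of $y$. If $v\notin W$, then $w(v)\le w(y)-1$. If $v\in W$, then $w(v)=w(y)$, and $v$ is within distance $2$ of $Y$ because its class does not meet $J\sm Y$. In both cases $w(y)\ge w'(v)+1$. Since also $w(y)\ge1$, we get
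\[ w(Y')\ge w'(M\sm M_0)+|Y'|. \]
Adding the last two inequalities completes the proof.
\end{proof}

\section{Results for any number of colours}\label{sec:many}

Following \cite{bks}, we associate an $r$-partite $r$-uniform hypergraph $H(G)$ with an $r$-coloured graph $G$. Its vertices are the monochromatic components of $G$, each labelled with its colour, where single vertices also count as components. Each $v\in V(G)$ gives an edge, consisting of the $r$ components that contain $v$. A family of components covers $G$ precisely when it meets every edge of $H(G)$.

\subsection{The upper bound}

The Helly-type bounds in \cite{bks} come from pairing each edge of a hypergraph with a cover that misses it. We do the same for the hypergraphs of a growing sequence of induced subgraphs.

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Let $m=\binom{r+t}{t}$ and $s=\binom{r+t-1}{t}$. Suppose for contradiction that $G$ cannot be covered by at most $t$ monochromatic $2s$-balls. We construct distinct vertices $v_1,v_2,\dots$ such that every monochromatic component of $G_j=G[\{v_1,\dots,v_j\}]$ has at most $s$ vertices.

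Let $j\le m+1$ and suppose that $G_{j-1}$ has been constructed. By assumption, it is covered by a family $\mathcal C_j$ of at most $t$ of its monochromatic components, where $\mathcal C_1=\emptyset$. For each $K\in\mathcal C_j$, take a $2s$-ball of $G$ in the colour of $K$, centred at a vertex of $K$. Let $v_j$ be a vertex outside all of these balls. The balls cover $G_{j-1}$, so $v_j$ is a new vertex.

A monochromatic component of $G_j$ is either a component of $G_{j-1}$, or has all its vertices within distance $s$ of $v_j$ inside the component. In both cases its diameter is at most $2s$.

For $i\le j$, let $S_i$ be the edge of $H(G_j)$ given by $v_i$. Let $T_i$ be obtained by extending each member of $\mathcal C_i$ to a component of $G_j$ of the same colour. Then $|T_i|\le t$, and $S_h\cap T_i\neq\emptyset$ for $h<i$. By the diameter bound, each member of $T_i$ lies inside one of the balls chosen in step $i$. So it does not contain $v_i$, which means that $S_i\cap T_i=\emptyset$. Theorem~\ref{thm:skew} now gives $j\le m$.

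Next, let $K$ be any monochromatic component of $G_j$. If $v_i\in K$, then $K\in S_i$ and hence $K\notin T_i$. So the pairs $(S_i\sm\{K\},T_i)$ with $v_i\in K$ satisfy the conditions of Theorem~\ref{thm:skew} with $a=r-1$ and $b=t$. This gives $|K|\le s$, as required.

The construction therefore reaches step $j=m+1$, contradicting $j\le m$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take a cycle on the vertices $0,1,\dots,2t$, in this order. Colour the edge $\{1,2\}$ green, and colour the remaining path alternately red and blue. To obtain $G$, add a green path $P$ that visits the vertices of
\[ \{0\}\cup\{3,5,\dots,2t-5\}\cup\{2t-2\} \]
in increasing order. This path has $t-2$ edges. Every monochromatic tree is a single vertex, an edge of the cycle or a subpath of $P$.

After deleting any vertex, the cycle has a perfect matching with $t$ edges. So each proper induced subgraph is covered by at most $t$ of its monochromatic components. The graph $G$ itself is covered by $P$, the edges $\{1,2\}$, $\{2t-4,2t-3\}$ and $\{2t-1,2t\}$, and the $t-4$ remaining vertices.

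Now consider a cover of $G$ by at most $t$ monochromatic trees. The $t-1$ vertices of $\{1\}\cup\{4,6,\dots,2t-4\}\cup\{2t-1\}$ lie outside $P$, and no two are consecutive on the cycle. So $t-1$ of the trees are vertices or edges of the cycle. These leave at least three vertices uncovered, so the last tree is a subpath of $P$.

If this subpath misses $0$, then the other trees must cover $\{0,2,\dots,2t-4\}\cup\{2t-1\}$. If it misses $2t-2$, then they must cover $\{2,4,\dots,2t\}$. Each of these sets has $t$ vertices, no two consecutive on the cycle, so neither case can occur. Hence the last tree is $P$.
\end{proof}

\section{Results for two colours}\label{sec:two}

If every monochromatic component had weight at most $1$, then the weights in Theorem~\ref{thm:weights} would form a fractional matching of the bipartite multigraph $H(G)$, and K\H{o}nig's theorem would finish the proof. In general the components may be long, and cutting them into short pieces loses weight.

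Our plan is to form the auxiliary graph only from the regions where the weight is concentrated. A maximum flow in this graph lets us multiply the weight that remains outside a certain family of these regions. We can then afford to lose a constant proportion of that weight.

\subsection{Graphs with light components}

We first show that disjoint components of weight at most $1$ can be counted in full, while the rest of the graph still contributes half of its weight.

\begin{lem}\label{lem:half}
Let $\lambda$ be a $2$-bounded weighting of a $2$-coloured graph $G$. Let $\mathcal C$ be a family of pairwise disjoint monochromatic components of $G$, each of weight at most $1$. If $A$ is their union and $Z=V(G)\sm A$, then
\[ \alpha(G)\ge\lambda(A)+\tfrac12\lambda(Z). \]
\end{lem}

\begin{proof}
For $c\in\{1,2\}$, let $A_c$ be the union of the members of $\mathcal C$ of colour $c$. No edge of colour $c$ leaves $A_c$. In particular, there are no edges between $A_1$ and $A_2$.

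By a \emph{$c$-transversal} we mean an independent subset of $A_c$ with at most one vertex in each member of $\mathcal C$. Let $m_c$ be the largest size of a $c$-transversal. The $c$-transversals are exactly the partial transversals of the graph formed by the other colour on $A_c$, with the colour-$c$ members of $\mathcal C$ as classes. So Lemma~\ref{lem:abz}, with $w\equiv1$, gives
\begin{equation}\label{eq:first}
m_1+m_2\ge\lambda(A).
\end{equation}

Call a set $E\subs Z$ \emph{$c$-feasible} if some $c$-transversal of size $m_c$ has no neighbour in $E$. Let $E$ be maximal among the independent subsets of $Z$ that are both $1$-feasible and $2$-feasible. Then
\begin{equation}\label{eq:alpha}
\alpha(G)\ge m_1+m_2+|E|.
\end{equation}
Let $Q_c$ be the set of $z\in Z\sm N[E]$ for which $E\cup\{z\}$ is not $c$-feasible. By maximality, $Q_1\cup Q_2=Z\sm N[E]$.

Consider the blue graph on $A_1\cup E\cup Q_1$. As classes, take the red members of $\mathcal C$, the singletons of $E$, and the set $Q_1$ if it is non-empty. Let $I$ be a $1$-transversal of size $m_1$ with no neighbour in $E$. We claim that the partial transversal $I\cup E$ is saturated. Indeed, a partial transversal meeting all of its classes contains $E$ and a $1$-transversal of size $m_1$. It cannot meet a further class in $A_1$, by the definition of $m_1$. It cannot meet $Q_1$ either, by the definition of $Q_1$ and because all edges between $A_1$ and $Z$ are blue.

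Let $Y\subs J$ be given by Lemma~\ref{lem:haxell}, so that $J$ consists of $E$ and $m_1$ vertices of $A_1$. For each $y\in Y\cup E$ take the blue $2$-ball around $y$ in $G$, and for every other $y\in J$ take its class. These are $m_1+|E|$ sets of weight at most $1$. Together they cover $A_1$, $Q_1$, $E$ and all blue neighbours of $E$.

By symmetry, $m_2+|E|$ sets of weight at most $1$ cover $A_2$, $Q_2$ and all red neighbours of $E$. The two families together cover $G$, so
\begin{equation}\label{eq:second}
m_1+m_2+2|E|\ge\lambda(A)+\lambda(Z).
\end{equation}
Averaging \eqref{eq:first} and \eqref{eq:second} and using \eqref{eq:alpha} proves the lemma.
\end{proof}

\subsection{The auxiliary bipartite graph}

In this subsection and the next, $G$ is a $2$-coloured graph on vertex set $V$, and $\mu$ is a $1003$-bounded weighting of $G$.

Call a monochromatic $2$-ball \emph{heavy} if its $\mu$-weight exceeds $1/112$. Let $U_c$ be the union of the heavy balls of colour $c$. The \emph{hubs} of colour $c$ are the colour-$c$ components of $G[U_c]$. Thus hubs of colour $c$ are pairwise disjoint, no edge of colour $c$ joins two of them, and each heavy ball lies in a hub of its colour.

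\begin{lem}\label{lem:hub}
A hub of colour $c$, together with all its neighbours in colour $c$, has $\mu$-weight at most $1$.
\end{lem}

\begin{proof}
Let $v$ be a vertex of the hub, and measure distances in the colour-$c$ subgraph of $G$. Suppose that the hub has a vertex at distance at least $999$ from $v$. Being connected, it then has a vertex $v_i$ at distance exactly $9i$ from $v$ for each $0\le i\le111$. Each $v_i$ lies in a heavy ball, which is contained in $B_c(v_i,4)$. We obtain $112$ pairwise disjoint heavy balls inside $B_c(v,1003)$, which is impossible. So the hub and its colour-$c$ neighbours lie in $B_c(v,999)$.
\end{proof}

The hubs now take the place of the components in $H(G)$. Each vertex of $G$ acts as an edge from its red hub to its blue hub, although one or both of these hubs may be missing. We give this edge the capacity
\[ \kappa(v)=\begin{cases}16\mu(v)&\text{if } v\in U_1\cap U_2,\\ 4\mu(v)&\text{otherwise.}\end{cases} \]

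\begin{lem}\label{lem:flow}
There are a weighting $\lambda\le\kappa$ and a family $\mathcal C$ of hubs with the following properties, where $A_c$ is the union of the members of $\mathcal C$ of colour $c$.
\begin{enumerate}[label=(\alph*)]
\item Every hub $K$ satisfies $\lambda(K)\le1$, with equality if $K\in\mathcal C$.
\item We have $\lambda=0$ on $A_1\cap A_2$, and $\lambda=\kappa$ outside $A_1\cup A_2$.
\item The weighting $\lambda$ is $2$-bounded, and $\lambda(B_c(v,2))\le1/7$ whenever $v\notin U_c$.
\end{enumerate}
\end{lem}

\begin{proof}
Form a network whose nodes are the hubs, a source and a sink. Add an arc of capacity $1$ from the source to each red hub, and from each blue hub to the sink. For each $v\in V$ add an arc of capacity $\kappa(v)$. This arc starts at the red hub containing $v$, or at the source if there is none. It ends at the blue hub containing $v$, or at the sink if there is none.

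Take a maximum flow, and let $\lambda(v)$ be its value on the arc of $v$. Then $\lambda\le\kappa$, every hub has $\lambda$-weight at most $1$, and the flow has value $\lambda(V)$. Take also a minimum cut, and let $\mathcal C$ consist of the hubs whose arcs belong to it. The cut must contain the arc of every vertex in $R=V\sm(A_1\cup A_2)$. By the max-flow min-cut theorem,
\[ |\mathcal C|+\kappa(R)\le\lambda(V)=\sum_{K\in\mathcal C}\lambda(K)-\lambda(A_1\cap A_2)+\lambda(R). \]
This forces the equalities in (a) and (b).

For (c), a heavy ball lies in a hub and so has $\lambda$-weight at most $1$. Any other monochromatic $2$-ball has $\lambda$-weight at most $16/112=1/7$. Finally, $B_c(v,2)$ is not heavy when $v\notin U_c$.
\end{proof}

\subsection{Finding the independent set}

The hubs in $\mathcal C$ need not be components of $G$, so Lemma~\ref{lem:half} does not apply to them directly. We deal with their boundaries in two different ways, and then average the resulting bounds.

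\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Take $\lambda$, $\mathcal C$, $A_1$ and $A_2$ from Lemma~\ref{lem:flow}, and let $k=|\mathcal C|$. Put $A_1'=A_1\sm A_2$ and $A_2'=A_2\sm A_1$. Parts (a) and (b) of the lemma give
\[ \lambda(A_1')+\lambda(A_2')=k. \]
Let $D_c$ be the set of vertices outside $A_c$ that have a colour-$c$ neighbour in $A_c$. By the definition of a hub, $D_c$ is disjoint from $U_c$. Define
\[ P=(D_1\cap A_2)\cup(D_2\cap A_1),\qquad Z=V\sm(A_1\cup D_1\cup A_2\cup D_2), \]
and note that the two sets forming $P$ are disjoint. We partition $Z$ into
\[ Z_0=Z\cap U_1\cap U_2,\qquad Z_1=Z\sm U_1,\qquad Z_2=(Z\cap U_1)\sm U_2. \]
Write $p=\mu(P)$ and $z_i=\mu(Z_i)$. From the choice of $\kappa$ and Lemma~\ref{lem:flow}(b),
\[ \lambda(P)\le4p,\qquad\lambda(Z_0)=16z_0,\qquad\lambda(Z_1)=4z_1,\qquad\lambda(Z_2)=4z_2. \]
Lemma~\ref{lem:hub} gives $\mu(A_1\cup D_1)+\mu(A_2\cup D_2)\le k$. The left-hand side counts every vertex outside $Z$, and it counts the vertices of $P$ twice. Therefore
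\begin{equation}\label{eq:target}
\mu(V)\le k-p+z_0+z_1+z_2.
\end{equation}

Our first bound comes from deleting $P$.

\begin{claim}\label{cl:one}
$\alpha(G)\ge k-4p+8z_0+2z_1+2z_2$.
\end{claim}

\begin{proof}
Let $G'$ be the subgraph induced by $(A_1'\cup A_2'\cup Z)\sm P$. It contains no vertex of $D_1\cup D_2$. So each colour-$c$ component of $G'$ that meets $A_c'$ lies in $A_c'$, and indeed in a single hub. For $c=1,2$ together, these components are pairwise disjoint, have $\lambda$-weight at most $1$, and have union $(A_1'\cup A_2')\sm P$. By Lemma~\ref{lem:half}, $\alpha(G')\ge k-\lambda(P)+\lambda(Z)/2$, which gives the claim.
\end{proof}

For the second bound, we first choose vertices from the hubs of one colour, in such a way that their neighbours on the other side have little weight. This loses much less at the boundaries, but uses only one part of $Z$.

\begin{claim}\label{cl:two}
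For $c\in\{1,2\}$, we have $\alpha(G)\ge k-\frac47p+\frac{12}7z_c$.
\end{claim}

\begin{proof}
We only use that $Z_c\subs Z\sm U_c$, so by symmetry we may assume that $c=1$. For disjoint sets $X$ and $Y$, let $e(X,Y)$ be the sum of $\lambda(x)\lambda(y)$ over all adjacent pairs with $x\in X$ and $y\in Y$.

A red edge between $A_1'$ and $A_2'$ has an end in $D_1\cap A_2$, and a blue one has an end in $D_2\cap A_1$. By Lemma~\ref{lem:flow}(c), the red neighbours of a vertex in $D_1$ have $\lambda$-weight at most $1/7$, and so do the blue neighbours of a vertex in $D_2$. Also, every edge between $Z_1$ and $A_2'$ is red, because $Z$ is disjoint from $D_2$. The red neighbours of a vertex in $Z_1$ again have $\lambda$-weight at most $1/7$. Hence
\[ e(A_1',A_2')\le\tfrac17\lambda(P)\le\tfrac47p\qquad\text{and}\qquad e(Z_1,A_2')\le\tfrac17\lambda(Z_1)=\tfrac47z_1. \]

Apply Lemma~\ref{lem:abz} to the red graph on $A_2'$, with classes given by the blue hubs in $\mathcal C$, and with
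\[ w(v)=1-\lambda(N(v)\cap A_1')-\tfrac12\lambda(N(v)\cap Z_1). \]
Here the neighbourhoods are taken in $G$, in both colours. We obtain a partial transversal $I\subs A_2'$ with
\[ w(I)\ge\lambda(A_2')-e(A_1',A_2')-\tfrac12e(Z_1,A_2')\ge\lambda(A_2')-\tfrac47p-\tfrac27z_1. \]
No blue edge joins two different blue hubs, so $I$ is independent in $G$.

Let $G'$ be the subgraph induced by $(A_1'\cup Z_1)\sm N(I)$. There are no red edges between $A_1'$ and $Z_1$. So $A_1'\sm N(I)$ is a union of red components of $G'$, each contained in a hub. Using Lemma~\ref{lem:half} on $G'$, we conclude that
\begin{align*}
\alpha(G)\ge|I|+\alpha(G')&\ge|I|+\lambda(A_1'\sm N(I))+\tfrac12\lambda(Z_1\sm N(I))\\
&\ge w(I)+\lambda(A_1')+\tfrac12\lambda(Z_1)\ \ge\ k-\tfrac47p+\tfrac{12}7z_1.\qedhere
\end{align*}
\end{proof}

Now add twice the inequality of Claim~\ref{cl:one} to seven times each of the two inequalities of Claim~\ref{cl:two}. The result is
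\[ 16\alpha(G)\ge16(k-p+z_0+z_1+z_2). \]
Together with \eqref{eq:target}, this shows that $\alpha(G)\ge\mu(V)$.
\end{proof}

\subsection{Proof of the main theorem}

By duality, Theorem~\ref{thm:weights} provides a fractional cover by balls, and it remains to round it. We combine the threshold rounding of Lov\'asz \cite{lovasz} with a greedy choice of centres that is standard for $k$-centre problems (see e.g.\ \cite{cgk}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=1003$. By Theorem~\ref{thm:weights}, every $\rho$-bounded weighting of $G$ has total weight at most $\alpha(G)$. By linear programming duality, we can assign non-negative values to the monochromatic $\rho$-balls, with sum at most $\alpha(G)$, so that the balls containing any given vertex have total value at least $1$. Let $f_c(v)$ be the total value of the colour-$c$ balls containing $v$. Then $f_1(v)+f_2(v)\ge1$ for every $v$.

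For each colour $c$, go through the vertices in non-increasing order of $f_c$. Select a vertex if its colour-$c$ distance from every previously selected vertex exceeds $2\rho$, and let $X_c$ be the set of selected vertices. Every vertex $v$ then lies in $B_c(x,2\rho)$ for some $x\in X_c$ with $f_c(x)\ge f_c(v)$. Moreover, no $\rho$-ball of colour $c$ contains two vertices of $X_c$, so
\[ f_1(X_1)+f_2(X_2)\le\alpha(G). \]

Choose $\theta\in(0,1)$ uniformly at random. Take the red $2\rho$-balls around the vertices $x\in X_1$ with $f_1(x)\ge\theta$, and the blue $2\rho$-balls around the vertices $x\in X_2$ with $f_2(x)\ge1-\theta$. Each vertex $v$ satisfies $f_1(v)\ge\theta$ or $f_2(v)\ge1-\theta$, so these balls always cover $G$. Their expected number is at most $f_1(X_1)+f_2(X_2)\le\alpha(G)$.

Hence some $\theta$ gives a cover by at most $\alpha(G)$ balls. Each of them is spanned by a monochromatic tree of diameter at most $4\rho<5000$.
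\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

We have not tried to optimise the constant in Theorem~\ref{thm:main}, and we expect the best value to be small. It is at least $4$, since with high probability a random $2$-colouring of a large complete graph has no monochromatic spanning tree of diameter at most $3$. When $\alpha(G)$ is small, the bound $4\alpha(G)+4$ from Corollary~\ref{cor:ryser} is better than our constant.

The main question that we leave open concerns three colours. Can every $3$-coloured graph $G$ be covered by $2\alpha(G)$ monochromatic trees whose diameter is at most an absolute constant? Our bound here is quadratic in $\alpha(G)$. Proposition~\ref{prop:lower} shows that a constant cannot be obtained by improving Theorem~\ref{thm:helly} alone. It would also be interesting to find the correct dependence on $t$ in that theorem, which for three colours lies between linear and quadratic.

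Finally, F\"uredi \cite{furedi} proved the fractional version of Ryser's conjecture for every $r$. This suggests an extension of Theorem~\ref{thm:weights}. Is there an absolute constant $\rho$ such that, for all $r\ge2$, every $\rho$-bounded weighting of an $r$-coloured graph $G$ has total weight at most $(r-1)\alpha(G)$?

\end{document}
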